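\documentclass[11pt]{article}
\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}

\title{{\bf Corner free energies for the Ising model\\ in convex polygons of the triangular lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model on the triangular lattice at low temperature, with three independent couplings and free boundary conditions. For every convex lattice polygon, we find the constant term of the logarithm of the partition function as an explicit sum of Lambert series. On this lattice, the corner free energies were so far known only through the conjectures of Vernier and Jacobsen and of Baxter. We also obtain the surface free energies and the spontaneous magnetization at each corner.
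\end{abstract}
\selectlanguage{french}
\begin{abstract}
Nous \'etudions le mod\`ele d'Ising sur le r\'eseau triangulaire \`a basse temp\'erature, avec trois couplages ind\'ependants et des conditions au bord libres. Pour tout polygone convexe du r\'eseau, nous calculons le terme constant du logarithme de la fonction de partition, objet de conjectures de Vernier et Jacobsen et de Baxter. Nous obtenons aussi les \'energies libres de surface et l'aimantation spontan\'ee en chaque coin.
\end{abstract}
\selectlanguage{english}

\noindent {\it AMS Subject Classification: primary 82B20, 82B23; secondary 47B35, 33E05}

\section{Introduction and main results}

Away from criticality, the logarithm of the partition function of a lattice model in a large polygon is the sum of a bulk term, of surface terms and of a constant, up to an exponentially small error. The constant comes from the corners. Cardy and Peschel \cite{CP} predicted that corners give a universal logarithmic contribution at criticality, which depends only on their angles and on the central charge. Exact values are rare.

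For the Ising model, the bulk term goes back to Onsager on the square lattice and to Houtappel \cite{Hou} on the triangular one, and surface quantities go back to McCoy and Wu \cite{MW}. The corner term came much later. Vernier and Jacobsen \cite{VJ} extrapolated infinite products for it from low-temperature series, on the square lattice and for the isotropic model in a triangle. The case of a rectangle of the \emph{square lattice} was then solved by Baxter \cite{Bsq} and by Hucht \cite{Hu}.

The \emph{triangular lattice} has resisted. Baxter \cite{Btr} computed series of $108$ terms for the anisotropic model, and conjectured from them closed forms for the surface free energies and for the free energies of the acute and obtuse corners. To our knowledge, the corner terms have not been derived, even in the isotropic case. The transfer matrix solution for the rectangle relies on right angles, whereas here the effective angles vary continuously with the couplings.

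The spontaneous magnetization at a corner has a parallel history. It was investigated by Barber, Peschel and Pearce \cite{BPP}, computed for the right angle of the square lattice by Abraham and Latr\'emoli\`ere \cite{AL}, and treated with corner transfer matrices by Davies and Peschel \cite{DP}.

\medskip

In this paper we compute the corner term for all convex polygons. The approach comes from random walks in the quarter plane \cite{FIM}, in the form used by Raschel \cite{Ra} for Green functions. There, the generating functions attached to the two sides of a cone are lifted to a uniformization of an algebraic curve. Each of them is invariant under one reflection, and a functional equation continues them from a fundamental domain of the group generated by the two reflections. In \cite{Ra} the curve has genus zero and the group is finite. Here the curve has genus one, the group is in general infinite, and finite sums over an orbit become Lambert series. The further difficulty is that a corner free energy is not a value of a generating function. We reach it by cutting the polygon along a line and by evaluating the resulting determinant with the help of the reflections.

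Several tools are borrowed. The parametrization is that of Baxter's $Z$-invariant model \cite{BZ}, and the discrete exponentials appear in \cite{BdTR}. Lemma~\ref{flip} is a form of the order--disorder relations of Kadanoff and Ceva \cite{KC}; at criticality, Galashin \cite{Ga} obtains boundary correlations from relations of this type. Lemma~\ref{gauss} is a relative of the Toeplitz plus Hankel formulas of Basor and Ehrhardt \cite{BE}. Determining a magnetization from functional equations in two rapidities is an idea of Baxter \cite{Bfun} and, with a boundary, of Jimbo et al.\ \cite{JK}.

\subsection{Model under consideration and group of a corner}

The edges of the triangular lattice have three directions, or \emph{types}, with couplings $J_1,J_2,J_3>0$. For a lattice polygon $\Omega$, let $Z(\Omega)=\sum_\sigma\exp(\sum_{vv'}J_{vv'}\sigma_v\sigma_{v'})$, where all the vertices and edges of the closed polygon are included. We parametrize the couplings by $a_1,a_2,a_3\in(0,1)$, with $q=a_1a_2a_3$:
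\begin{equation}\label{param}
\log\tanh J_j=-2\sum_{n\ \mathrm{odd}}\frac{a_j^{n/2}-q^na_j^{-n/2}}{n(1+q^n)}.
\end{equation}
All sums over $n$ run over positive integers. We have $z_j:=e^{-2J_j}\sim\sqrt{a_j}$ as the $a_j$ tend to $0$, and (\ref{param}) covers all large couplings.

Write $a_j=q^{\delta_j/\pi}$, so that $\delta_1+\delta_2+\delta_3=\pi$. We draw the lattice so that the angle opposite to an edge of type $j$ is $(\pi-\delta_j)/2$. A side of a polygon has the parameter $a$ of its edges. To a corner of angle $\theta$, between sides with parameters $a$ and $a'$, we attach
\[
r=q^{\theta/\pi}=\begin{cases}\sqrt{aa'}&\text{if the corner is acute,}\\ q/\sqrt{aa'}&\text{if it is obtuse.}\end{cases}
\]
A point in the middle of a side is regarded as a flat corner, with $r=q$ and $a=a'$. In the uniformizing variable $\omega$ of Section~\ref{sec2}, the two sides of a corner act by $\omega\mapsto-\omega$ and $\omega\mapsto2\theta-\omega$. These reflections generate the \emph{group of the corner}.

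\subsection{Main results}

Let
\begin{equation}\label{lam}
\lambda_n(a)=\frac{a^{n/2}+q^na^{-n/2}+(1-(-1)^n)q^{n/2}}{1+q^n}.
\end{equation}
For bounded sequences $\lambda,\lambda'$ and $0<r<1$, set
\begin{align}
\Lambda(r;\lambda,\lambda')&=\sum_{n\ \mathrm{even}}\frac{(\lambda_n+\lambda'_n)r^n}{n(1-r^n)}
-\sum_{n}\frac{2\lambda_n\lambda'_nr^n+(\lambda_n^2+\lambda_n'^2)r^{2n}}{2n(1-r^{2n})},\label{Lam}\\
\mu(r;a,a')&=-2\sum_{n\ \mathrm{odd}}\frac{\sqrt{\lambda_n(a)\lambda_n(a')r^n}}{n(1-r^n)},\label{mu}\\
F(r;a,a')&=\tfrac12\big[\Lambda(r;\lambda(a),\lambda(a'))-\mu(r;a,a')\big].\label{F}
\end{align}

\begin{thm}\label{main}
There is $\varepsilon_0>0$ such that the following holds for $a_1,a_2,a_3<\varepsilon_0$. Let $\Omega$ be a convex lattice polygon, of area $|\Omega|$ in unit cells, and let $\ell$ denote the number of edges of a side. As $L\to\infty$,
\begin{equation}\label{exp}
\log Z(L\Omega)=\sum_{vv'}J_{vv'}+\log2+f|\Omega|L^2+L\sum_{\mathrm{sides}}\ell\,g(a)+C(\Omega)+O(e^{-cL}),
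\end{equation}
where $c>0$, $f+J_1+J_2+J_3$ is the bulk term of \cite{Hou}, and
\begin{align}
g(a)&=\sum_n\frac{q^n\,(\lambda_n(a)-\mathbf 1_{n\ \mathrm{even}})}{n(1-q^{2n})}\big(q^{n/2}+q^{-n/2}-a^{n/2}-a^{-n/2}\big),\label{g}\\
C(\Omega)&=\sum_{j\geq0}\log(1+q^{2j+1})+\sum_{\mathrm{corners}}F(r;a,a')-\sum_{\mathrm{sides}}F(q;a,a).\label{C}
\end{align}
\end{thm}

\begin{rem}
If one counts sites instead of areas and edges, Pick's formula shows that the surface coefficient becomes $g(a)-f/2$ and the constant becomes $C(\Omega)-f-\sum_{\mathrm{sides}}(g(a)-f/2)$. Theorem~\ref{main} thus gives in closed form, to all orders, the low-temperature series whose first terms are extrapolated in \cite{VJ,Btr}. The way the constant is shared between the corners is a matter of convention, and we have not rewritten (\ref{C}) term by term in the notation of these papers.
\end{rem}

For instance, for a triangle with $z_1=z_2=z_3=z$, formula (\ref{C}) gives
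\[
C=3z^2+\tfrac92z^4+8z^6+\tfrac{33}4z^8+O(z^{10}),
\]
which agrees with a direct count of contours.

\subsection{Magnetizations and link with conformal invariance}

The term $\mu$ in (\ref{F}) has a meaning of its own. Consider an infinite wedge with free sides, in the plus state.

\begin{prop}\label{mag}
For $a_1,a_2,a_3<\varepsilon_0$, the magnetization at an acute, obtuse or flat corner is $\exp\mu(r;a,a')$.
\end{prop}

Our proofs are restricted to low temperatures, where contour expansions converge. The series (\ref{C}) converges in the whole ordered phase $q<1$ and is the analytic continuation of the corner term to that phase. We do not prove (\ref{exp}) up to the critical point. The continuation has the singularity predicted in \cite{CP} for central charge $1/2$.

\begin{cor}
Let $q=e^{-\varepsilon}$, so that $\pi^2/\varepsilon\sim|\log(T_c-T)|$. As $\varepsilon\to0$ with the $\delta_j$ fixed, the right-hand side of (\ref{C}) is equivalent to
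\[
\frac{\pi^2}{\varepsilon}\cdot\frac1{48}\sum_{\mathrm{corners}}\Big(\frac\pi\theta-\frac\theta\pi\Big).
\]
\end{cor}

\begin{proof}
We have $0<\lambda_n\leq2$, and $\lambda_n$ tends to $2$ for odd $n$ and to $1$ for even $n$. By dominated convergence, $\varepsilon F\to\pi^3/(48\theta)$, and $\varepsilon$ times the first sum in (\ref{C}) tends to $\pi^2/24$. It remains to use that the angles of an $m$-gon add up to $(m-2)\pi$.
\end{proof}

In Section~\ref{sec2} we establish the functional equation and describe the boundary correlations of a wedge. Section~\ref{sec3} contains the proof of Proposition~\ref{mag}, and Section~\ref{sec4} that of Theorem~\ref{main}.

\section{Expression of the boundary correlations}\label{sec2}

\subsection{Contours and uniformization}

We have $Z=2\exp(\sum J_{vv'})\,\Xi$, where $\Xi$ is a sum over families of disjoint \emph{contours}. A contour is a self-avoiding path of the dual lattice, closed or with both ends on the boundary, with a weight $z_j$ for each edge of type $j$ that it crosses. The same description holds when some boundary spins are fixed. For $\varepsilon_0$ small, the cluster expansion \cite{KP} writes $\log\Xi$ as a sum over clusters of contours. The clusters of diameter at least $\ell$ through a given face have total weight $O(e^{-c\ell})$, and $c$ is as large as we wish.

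We shall use three standard consequences. First, (\ref{exp}) holds with some constants $f$, $g$ (one for each type of side) and $C(\Omega)$. Second, the influence of a change of the domain on a local quantity decays like $e^{-c\,\mathrm{dist}}$. Third, boundary conditions that force a contour of length $\ell$ cost a factor $O(e^{-c\ell})$. An \emph{infinite wedge} always means a limit of polygons whose distant boundary spins are fixed to $+$.

\medskip

Let $k$ be the elliptic modulus of nome $q$, $k'$ the complementary modulus, and $\mathbf K,\mathbf K'$ the quarter periods. With $u=\imath\mathbf K'\omega/\pi$, set
\[
\s(\omega)=\sqrt k\operatorname{sn}u,\qquad \cc(\omega)=\operatorname{cn}u,\qquad \tg(\omega)=\operatorname{sc}u,\qquad \varpi=\imath\pi\mathbf K/\mathbf K',\qquad w=q^{\omega/\pi}.
\]
Then $\s(\omega+\pi)=1/\s(\omega)$, $\cc(\omega+2\pi)=-\cc(\omega)$ and $\tg(\omega+\varpi)=-1/(k'\tg(\omega))$. The shift by $\varpi$ changes $w$ into $-w$. The functions $\s$ and $\cc$ are \emph{antiperiodic}, by which we mean that they change sign under $\omega\mapsto\omega+2\varpi$. We write $\doteq$ for equality up to a non-zero constant factor, and we use the theta function $\vartheta$ defined by
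\begin{equation}\label{theta}
\log\vartheta(y)=-\sum_n\frac{y^n+q^{2n}y^{-n}}{n(1-q^{2n})},\qquad q^2<|y|<1,
\end{equation}
and by analytic continuation. Thus $\s\doteq w^{-1/2}\vartheta(w)/\vartheta(qw)$ and $\tg\doteq\vartheta(w)/\vartheta(-w)$. By the product formulas of the Jacobi functions, (\ref{param}) is equivalent to $\tanh2J=\operatorname{sn}(\mathbf K'\delta/\pi,k')$.

Each edge $vv'$ is a diagonal of a rhombus of unit side, whose two other vertices are the circumcentres of the adjacent faces. The sides of this rhombus at $v$ have directions $\alpha$ and $\beta=\alpha+\delta$. Fix a vertex $v_0$, and let $e_v(\omega)$ be the product of the $\s(\omega-\phi)$ over the directions $\phi$ of a path of rhombus sides from $v_0$ to $v$. For $\phi\in\mathbb R$, set
\[
X(v,\phi)=e_v(\omega)\,\cc(\omega-\phi).
\]
The addition formula $\operatorname{cn}(u+u')=\operatorname{cn}u\operatorname{cn}u'-\operatorname{sn}u\operatorname{sn}u'\operatorname{dn}(u+u')$ gives
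\begin{equation}\label{rh}
\begin{aligned}
\cosh2J\cdot X(v,\beta)&=X(v,\alpha)+\sinh2J\cdot X(v',\alpha+\pi),\\
\cosh2J\cdot X(v',\beta+\pi)&=X(v',\alpha+\pi)-\sinh2J\cdot X(v,\alpha).
\end{aligned}
\end{equation}

Fix a type, with parameters $a$, $z$ and $d=\delta/2$. A step of this type in the direction $\theta$ multiplies $e_v$ by $x(\omega-\theta)$, where
\[
x(\omega)=\s(\omega-d)\s(\omega+d).
\]
The function $x$ is even. It maps the cylinder $\{|\Re\omega|<\pi/2\}/2\varpi\mathbb Z$ two-to-one onto the unit disc, with ramification at $0$ and $\varpi$. It equals $-1$ at $\pm\pi/2$ and $1$ at $\pm\pi/2+\varpi$. We also introduce
\begin{equation}\label{PM}
\begin{gathered}
P=\sqrt z\,\big[\cc(\omega-d)+x\,\cc(\omega+d-\pi)\big],\qquad M=\big[\cc(\omega-d)-x\,\cc(\omega+d-\pi)\big]/\sqrt z,\\
\rho=\frac{x}{1-x}\big[\cc(\omega+d-\pi)-\cc(\omega-d)\big],\qquad e(x)=z\,\frac{1+x}{1-x}.
\end{gathered}
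\end{equation}
Then $P-e(x)M=2\sqrt z\,\rho$, and (\ref{rh}) gives $P(-\omega)=M(\omega)$.

The zeros of these functions are found by using that $\cc(\omega)$ is even and $\cc(\omega+\varpi)$ is odd. Thus $P$ vanishes at $\pi/2$ and $\pi/2+\varpi$, $M+P$ at $\varpi$, $M-P$ at $0$, and the bracket in $\rho$ at $\pi/2$ and $-\pi/2+\varpi$. Comparing zeros and poles, we obtain, with $\Delta=\vartheta(q\sqrt a/w)\vartheta(q/(\sqrt a\,w))$,
\begin{equation}\label{prod}
\begin{gathered}
M\doteq\frac{\vartheta(q^{1/2}w)\vartheta(-q^{1/2}w)}{w^{1/2}\Delta},\qquad
M\pm P\doteq\frac{\vartheta(\mp w)\vartheta(\pm qw)}{w^{1/2}\Delta},\\
x\doteq\frac{\vartheta(\sqrt a\,w)\vartheta(\sqrt a/w)}{\Delta},\qquad
\rho\doteq\s(\omega-d)\,\tg(\omega-\pi/2).
\end{gathered}
\end{equation}

\subsection{A functional equation between the boundary terms}

Consider a finite union of faces forming a disc, from which some boundary edges may be deleted. Let $v_1,\dots,v_N$ be its boundary vertices, in counterclockwise order. The rhombi of the edges at $v_i$ fill a sector of directions $[A_i,B_i]$. We choose real representatives with $0<B_i-A_i\leq2\pi$ and $0<B_{i+1}-A_i<2\pi$. Let $Z(\tau)$ be the partition function with boundary spins $\tau$, and let $\tau^i$ be obtained from $\tau$ by reversing the first $i$ spins.

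\begin{lem}\label{flip}
For all $\tau$ and $\omega$,
\begin{equation}\label{fe}
\sum_{i=1}^N\tau_i\big[X(v_i,A_i)Z(\tau^i)-X(v_i,B_i)Z(\tau^{i-1})\big]=0.
\end{equation}
\end{lem}

\begin{proof}
For an edge $vv'$ of weight $W=e^{J\sigma\sigma'}$, we have $\sigma W^{-1}=(\sigma\cosh2J-\sigma'\sinh2J)W$. With (\ref{rh}), this yields
\begin{equation}\label{one}
\big[\sigma X(v,\alpha)-\sigma'X(v',\beta+\pi)\big]W^{-1}=\big[\sigma X(v,\beta)-\sigma'X(v',\alpha+\pi)\big]W,
\end{equation}
which is (\ref{fe}) for a single edge. In general, (\ref{fe}) does not depend on which vertex is labelled first, and the coefficient of $Z(\tau^i)$ is $\tau_iX(v_i,A_i)-\tau_{i+1}X(v_{i+1},B_{i+1})$. Hence (\ref{one}) shows that (\ref{fe}) is preserved when an edge $v_iv_{i+1}$ is added or deleted, and, applied twice, when a path of two edges is added between $v_i$ and $v_{i+1}$. If $B_i=A_i+2\pi$, the $i$th term of (\ref{fe}) is odd in $\tau_i$, so summing over $\tau_i$ turns $v_i$ into an interior vertex. These operations build every domain under consideration.
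\end{proof}

Summing (\ref{fe}) over a free boundary spin replaces its term by $-[X(v_i,A_i)+X(v_i,B_i)]\langle\tau_i\rangle Z$. Take a free side of an infinite wedge, issued from the apex $v_0$ in the direction $\theta$, with spins $\sigma_1,\sigma_2,\dots$ beyond the apex. If the wedge lies clockwise from this side, the contribution of these spins is $Z$ times
\begin{equation}\label{side}
\rho(\omega-\theta)\,h(x(\omega-\theta)),\qquad h(x)=(1-x)\sum_{m\geq1}\langle\sigma_m\rangle x^{m-1}.
\end{equation}
If the wedge lies counterclockwise, $\rho(\omega-\theta)$ is replaced by $\rho(\theta-\omega)$. The function $h$ is holomorphic for $|x|\leq2$, and $h(1)$ is the magnetization $m_s$ of the corresponding half-plane.

\subsection{Meromorphic continuation}\label{cont}

Let $v_0,v_1,\dots$ be a half-line of the lattice in the direction $0$, called the \emph{row}, with parameters $a,z,d$. Take a wedge above the row, with apex $v_0$, angle $\theta<\pi$, and a free second side of parameter $a'$. Delete the edges of the row and fix its spins. For $0\leq i\leq j$, let $Z_{ij}=Z_{ji}$ be the partition function in which $v_i,\dots,v_{j-1}$ are $-$ and the rest of the row is $+$, divided by the one in which the whole row is $+$. We define
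\begin{equation}\label{A}
A_{ij}=z\big[\sgn(i-j)Z_{ij}+Z_{0i}Z_{0j}\big],\qquad i,j\geq1,
\end{equation}
and let $A$ act on series $\sum_{j\geq1}f_jx^{j-1}$.

Two other matrices play the same role. For the half-plane with its whole boundary line fixed, we set $T_{ij}=z\sgn(i-j)Z_{ij}$. This is a Toeplitz matrix, and its symbol $T(x)$ vanishes at $x=\pm1$. For the \emph{empty} wedge, all the $Z_{ij}$ equal $1$, and (\ref{A}) is the triangular Toeplitz matrix $E$ of symbol $e(x)$. We write $E_t$ for the one of symbol $e(tx)$.

By the contour estimates, $A_{ij}$ and $T_{ij}$ are $O(ze^{-c|i-j|})$, and $A_{ij}-T_{ij}=O(e^{-c\max(i,j)})$. Hence $A$ and $T$ have small norm, and $A-T$ is of trace class, on the Hardy spaces of both discs $|x|<1$ and $|x|<1/2$. The matrix $E_t$ has small norm on the first space for $|t|\leq1/2$, and on the second for $|t|\leq3/2$.

\medskip

Let $\mathscr H$ be the Hardy space of antiperiodic functions in the strip $|\Re\omega|<\pi/2$. By (\ref{prod}), the only zeros of $P^2-M^2$ in the closed strip are simple and lie at the ramification points of $x$. Therefore $(f_1,f_2)\mapsto Pf_1(x)+Mf_2(x)$ is an isomorphism from two copies of the Hardy space of the unit disc onto $\mathscr H$. To a matrix $A$ we associate the subspace
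\[
\mathscr L_A=\{Pf(x)-M\,(Af)(x)\}\subset\mathscr H.
\]
For a wedge below the row, with matrix $A'$, we use the mirror image $\mathscr L'_{A'}=\{Mf(x)-P\,(A'f)(x)\}$ under $\omega\mapsto-\omega$. Since the norms are small, $\mathscr L_A\oplus\mathscr L'_{A'}=\mathscr H$.

There is a second splitting $\mathscr H=\mathscr H_+\oplus\mathscr H_-$, where $\mathscr H_\pm$ is spanned by the $w^{\pm(m+1/2)}$, $m\geq0$. Let $R=q^{\theta/\pi}$, and let $\varrho$ be a function such that $w^{-1/2}\varrho=\exp\sum_{n\in\mathbb Z}b_n(R/w)^n$ near the line $\Re\omega=\theta$. We call $\lambda_n=n(b_{-n}-b_n)$ the \emph{coefficients} of $\varrho$ on this line, and we set $b(w)=\sum_n\lambda_n(R/w)^n/n$. Then $\varrho$ and $w^{1/2}e^{-b}$ differ by a factor which is even about $\theta$.

Consider the functions $\varphi\in\mathscr H$ which are holomorphic up to the line $\Re\omega=\theta$ and such that $\varphi/\varrho$ is even about $\theta$. If $e^{-b}$ is holomorphic in the closed strip, they form the closed span $\mathscr L(R,\lambda)$ of
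\[
w^{1/2}e^{-b}(w^m+R^{2m}w^{-m}),\qquad m\geq0.
\]
As $e^{\pm b}$ only involves non-positive powers of $w$, this space is the graph of a bounded operator $K:\mathscr H_+\to\mathscr H_-$. It is of trace class if $R<1$. The mirror image $\mathscr L'(R',\lambda')$ is the graph of an operator $K':\mathscr H_-\to\mathscr H_+$. The same definitions make sense in the $L^2$ space of any line lying between the two mirrors.

\begin{lem}\label{gauss}
If $\lambda,\lambda'$ are bounded and $r=RR'<1$, then $\det(1-K'K)=\exp\Lambda(r;\lambda,\lambda')$. In particular, $\mathscr L(R,\lambda)$ and $\mathscr L'(R',\lambda')$ are complementary.
\end{lem}

\begin{proof}
The entry of $K$ from $w^{i+1/2}$ to $w^{-j-1/2}$ is $R^{i+j+1}$ times a polynomial in the $\lambda_n$. If $(R,R')$ is replaced by $(sR,sR')$, both sides are therefore holomorphic for $|s|<1$ and continuous at $s=1$, and their Taylor coefficients are polynomials in the $\lambda_n,\lambda'_n$. So we may assume that $R,R'$ are small and that $b,b'$ are Laurent polynomials, and we may work in $L^2$ of the circle $|w|=1$.

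Let $\Pi$ and $\Pi^-$ be the projections onto $\mathscr L(R,\lambda)$ along $\mathscr L'(R',\lambda')$ and along $\mathscr H_-$. The determinant compares the two quotient maps defined on $\mathscr L(R,\lambda)$, and varying $\lambda_n$ multiplies this space by $\exp(-d\lambda_n(R/w)^n/n)$. Hence
\[
\partial_{\lambda_n}\log\det(1-K'K)=-\frac{R^n}n\Tr\big[w^{-n}(\Pi-\Pi^-)\big].
\]
Choose a Laurent polynomial $\psi$ such that $\psi+b$ is invariant under $w\mapsto R^2/w$ and $\psi+b'$ under $w\mapsto1/(R'^2w)$. Its coefficient of $w^n$ is
\[
\psi_n=-\frac{\lambda'_nR'^n+\lambda_nR^nR'^{2n}}{n(1-r^{2n})}.
\]
With an index $0$ for the case $\lambda=\lambda'=0$, we have $\Pi=e^{\psi}\Pi_0e^{-\psi}$ and $\Pi^-=e^{-b}\Pi_0^-e^{b}$. Both $\Pi_0$ and $\Pi_0^-$ differ by a trace class operator from the projection $\Pi_+$ onto $\mathscr H_+$ along $\mathscr H_-$. Moreover $\Tr(w^{-n}[w^m,\Pi_+])=-n\mathbf 1_{m=n}$. It follows that
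\[
\Tr\big[w^{-n}(\Pi-\Pi^-)\big]=\Tr\big[w^{-n}(\Pi_0-\Pi_0^-)\big]-n\psi_n.
\]

Now $K_0w^{m+1/2}=R^{2m}w^{-m+1/2}$ and $K'_0w^{-m-1/2}=R'^{2m}w^{m-1/2}$ for $m\geq1$, and both vanish for $m=0$. The operator $\Pi_0-\Pi_0^-$ lowers the degree on $\mathscr H_+$, and it equals $-(K_0'+K_0K_0'+K_0'K_0K_0'+\cdots)$ on $\mathscr H_-$. The image of $w^{-m-1/2}$ contains $w^{n-m-1/2}$ only if $n$ is even and $m=n/2+j$ with $j\geq0$, and the coefficient is then $-R'^nr^{nj}$. Altogether,
\[
\partial_{\lambda_n}\log\det(1-K'K)=\frac{\mathbf 1_{n\ \mathrm{even}}\,r^n}{n(1-r^n)}-\frac{\lambda'_nr^n+\lambda_nr^{2n}}{n(1-r^{2n})}=\partial_{\lambda_n}\Lambda.
\]
The same holds for $\lambda'_n$. Finally $K_0'K_0$ is strictly triangular, so the determinant equals $1$ for $\lambda=\lambda'=0$.
\end{proof}

We can now identify the boundary correlations. Set $\lambda^*_n=2\cdot\mathbf 1_{n\ \mathrm{even}}\,q^{n/2}/(1+q^n)$.

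\begin{prop}\label{ident}
\begin{enumerate}
\item[\textnormal{(i)}] For the wedge above, $\mathscr L_A=\mathscr L(q^{\theta/\pi},\lambda(a'))$.
\item[\textnormal{(ii)}] $T(x)=P/M$ on the line $\Re\omega=\pi/2$, and $\mathscr L_T=\mathscr L(q,\lambda^*)$.
\item[\textnormal{(iii)}] For small $t$, $\mathscr L_{E_t}=\mathscr L(1,\lambda^t)$. The sequence $\lambda^t$ extends to a bounded holomorphic function of $|t|\leq3/2$, and $\lambda^1=\lambda(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We apply (\ref{fe}), starting the labelling at the far end of the free side, with $\Re\omega$ slightly larger than $\theta-\pi/2$. Then $e_v$ decays along the free side and grows at most at a small exponential rate in the other directions of the wedge. At a distant fixed vertex, $Z(\tau^i)/Z(\tau)$ is exponentially small in the distance to the free side. So the distant terms vanish in the limit.

On the row, the sector at $v_m$ is $[d,\pi-d]$ for $m\geq1$, and the sector at $v_0$ starts at $d$. If $v_0,\dots,v_{j-1}$ are $-$ and the rest of the row is $+$, the row contributes
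\[
-\frac{P}{\sqrt z}\,x^{j-1}+\sqrt z\,M\sum_{i\geq1}\sgn(i-j)Z_{ij}x^{i-1}+Z_{0j}X(v_0,B),
\]
where $B$ is the end of the sector at $v_0$. If the whole row is $+$, it contributes $\sqrt zM\sum_iZ_{0i}x^{i-1}-X(v_0,B)$. We add $Z_{0j}$ times the second identity to the first. The term $X(v_0,B)$ disappears, and (\ref{side}) gives
\begin{equation}\label{kernel}
Px^{j-1}-M\sum_{i\geq1}A_{ij}x^{i-1}=\rho'(\omega-\theta)\,h_j(x'(\omega-\theta)).
\end{equation}
Here $\rho',x'$ are the functions of the free side, and $h_j$ is holomorphic in the closed unit disc. Thus the left-hand side continues up to the line $\Re\omega=\theta$, and its quotient by $\rho'(\omega-\theta)$ is even about $\theta$. With $y=R/w$, (\ref{prod}) reads
\[
\rho'(\omega-\theta)\doteq w^{1/2}\,\frac{\vartheta(\sqrt{a'}\,y)\,\vartheta(q^{1/2}y)}{\vartheta(q/(\sqrt{a'}\,y))\,\vartheta(-q^{1/2}y)}.
\]
By (\ref{theta}), the coefficients of this function are the $\lambda_n(a')$. The corresponding $e^{-b}$ is holomorphic for $\Re\omega<\theta+\pi/2$. We conclude that $\mathscr L_A\subset\mathscr L(R,\lambda(a'))$.

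(ii) The same computation in the half-plane gives $P=T(x)M$ for $\Re\omega=\pi/2$. On this line, an element of $\mathscr L_T$ is therefore $M$ times a series in negative powers of $x$. It continues up to $\Re\omega=\pi$, and its quotient by $M/x$ is even about $\pi$. By (\ref{prod}), $M/x$ equals $w^{1/2}\vartheta(q^{1/2}y)\vartheta(-q^{1/2}y)$, with $y=q/w$, up to a factor which is even about $\pi$. Its coefficients are thus the $\lambda_n^*$, and $\mathscr L_T\subset\mathscr L(q,\lambda^*)$.

(iii) The elements of $\mathscr L_{E_t}$ are even multiples of $\rho_t=P-e(tx)M$. On the line $\Re\omega=0$ we have $|P|=|M|\neq0$ and $x=O(\sqrt{q/a})$. So $\rho_t$ does not vanish there for $|t|\leq3/2$, and its coefficients $\lambda^t$ are bounded and holomorphic in $t$. Since $\rho_1\doteq\rho$, we have $\lambda^1=\lambda(a)$. By (ii) and the maximum principle, $|M/P|\leq1$ for $-\pi/2\leq\Re\omega\leq0$. For small $t$, $\rho_t$ has no zero in this half-strip, so $e^{-b}$ is holomorphic in the closed strip. Hence $\mathscr L_{E_t}\subset\mathscr L(1,\lambda^t)$.

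In each case, $\mathscr L'_T$ is a complement of the smaller space. By (ii) and Lemma~\ref{gauss}, it meets the larger one only at $0$. The three inclusions are therefore equalities.
\end{proof}

\section{Magnetizations}\label{sec3}

This section is devoted to the proof of Proposition~\ref{mag}. Throughout, $\omega_0=\pi/2+\varpi$, so that $x(\omega_0)=1$.

\step{The flat corner.}
In the upper half-plane with free boundary, the sector at each boundary vertex is $[-d,d+\pi]$. We multiply (\ref{fe}) by $\tau_0+m_s$ and sum over the boundary spins. For $\Re\omega$ slightly larger than $\pi/2$, the distant terms vanish in the limit. Indeed $e_v$ decays on the left and in the bulk, while on the right the two contributions cancel up to an exponentially small error. We get
\[
\cc(\omega+d)+\cc(\omega-d+\pi)=\frac{x-1}{x}\,\rho(-\omega)\sum_{m\in\mathbb Z}\big(m_s^2-\sgn(m)\langle\sigma_0\sigma_m\rangle\big)x^m.
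\]
As $\omega\to\omega_0$, the sum is equivalent to $2m_s^2/(x-1)$, and the two terms on the left become equal. Hence
\begin{equation}\label{ms1}
m_s^2\,\rho(-\omega_0)=\cc(\omega_0+d).
\end{equation}
Let $\widetilde\rho=x[\cc(\omega+d)+\cc(\omega-d+\pi)]/(1+x)$, so that the right-hand side of (\ref{ms1}) is $\widetilde\rho(\omega_0)$. As in (\ref{prod}), $\widetilde\rho\doteq\s(\omega+d)/\tg(\omega+\pi/2)$. The ratio $\widetilde\rho(\omega)/\rho(-\omega)$ is thus a constant times $\tg(\omega+\pi/2)^{-2}$, and it equals $1$ at $\omega=d$, where $x=0$. Consequently
\begin{equation}\label{ms}
m_s=\Big|\frac{\tg(\pi/2+d)}{\tg(\pi+\varpi)}\Big|,\qquad
\log m_s=-2\sum_{n\ \mathrm{odd}}\frac{\lambda_n(a)q^{n/2}}{n(1-q^n)}=\mu(q;a,a),
\end{equation}
the second formula following from (\ref{theta}).

\step{A boundary value problem.}
Take a wedge with free sides in the directions $0$ and $\theta<\pi$, with parameters $d$ and $d'$, and let $m$ be the magnetization at its apex. The sector at the apex is $[\beta_1,\beta_2]$, where
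\[
\beta_1=-\pi/2+\xi,\qquad\beta_2=\theta+\pi/2-\xi',\qquad \xi=\pi/2-d,\qquad\xi'=\pi/2-d'.
\]
For $\theta-\pi/2<\Re\omega<\pi/2$, $e_v$ decays in all the directions of the wedge. Then (\ref{fe}), (\ref{side}) and (\ref{prod}) give
\begin{equation}\label{bvp}
\s(\omega-\beta_1)\tg(\omega+\tfrac\pi2)\,h_1+\s(\omega-\beta_2)\tg(\omega-\theta-\tfrac\pi2)\,h_2=\cc(\omega-\beta_1)+\cc(\omega-\beta_2),
\end{equation}
where $h_1$ is even about $0$ and $h_2$ is even about $\theta$. If $\gamma$ is defined by $\rho(-\omega)=\gamma\,\s(\omega+d)\tg(\omega+\pi/2)$, then $h_1(\omega_0)=\gamma m_s/m$. From (\ref{ms1}), (\ref{ms}) and $\cc/\s=1/(\sqrt k\,\tg)$ we find $|\gamma|m_s=k'/\sqrt k$. Therefore
\begin{equation}\label{Ym}
|h_1(\omega_0)|=\frac{k'}{\sqrt k\,m}.
\end{equation}

We now regard (\ref{bvp}) as a problem with free parameters $\theta\in(0,\pi)$ and complex $\xi,\xi'$ such that $|\Re\xi|,|\Re\xi'|<\pi/2$. The unknown is the antiperiodic function
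\[
\varphi=\s(\omega-\beta_1)\tg(\omega+\tfrac\pi2)h_1-\cc(\omega-\beta_1).
\]
It must be holomorphic for $0\leq\Re\omega\leq\theta$, and the evenness of $h_1$ and $h_2$ gives one reflection condition on each boundary line. By the graph property of Subsection~\ref{cont}, each condition alone has a solution holomorphic in a half-plane containing the strip. Subtracting these solutions reduces the problem to decomposing a given function along $\mathscr L\oplus\mathscr L'$. By Lemma~\ref{gauss}, there is a unique solution, and it is analytic in the parameters. The functions coming from the Ising model are this solution.

Let $Y(\xi,\xi')=h_1(\omega_0)$. For real $\xi,\xi'\in(0,\pi/2)$, $Y$ is analytic in $\theta\in(0,\pi)$. This is clear for $\theta\geq\pi/2$. For $\theta<\pi/2$, (\ref{bvp}) and the two reflections continue $h_1$ step by step up to $\Re\omega=\pi/2$, and $h_2$ down to $\Re\omega=\theta-\pi/2$, without meeting a pole. It is thus enough to compute $Y$ for $\pi/4<\theta<\pi/2$, which we assume from now on.

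\step{Three symmetries.}
Restrict the parameters to $\theta-\pi/2<\Re\xi,\Re\xi'<\pi/2$. The coefficients of (\ref{bvp}) then have neither zeros nor poles in the strip $0\leq\Re\omega\leq\theta$. So the problem is simply to find $h_1,h_2$ holomorphic in this strip, $2\varpi$-periodic, and even about $0$ and $\theta$ respectively.

The function $h_2$ is holomorphic at $\omega_0$, because $\pi/2<2\theta$. Solving (\ref{bvp}) for $h_1(\omega_0)$ shows that $Y$ is holomorphic in $(\xi,\xi')$: the only possible poles are those of $\cc(\omega_0-\beta_1)$, and they are cancelled by those of $\s(\omega_0-\beta_1)$. Moreover $Y$ is $4\varpi$-periodic in each variable.

First, change $\xi$ into $-\xi$, that is, $\beta_1$ into $\overline\beta=-\pi-\beta_1$. With $x=\s(\omega-\beta_1)\s(\omega+\beta_1)$, we have $\s(\omega-\beta_1)=x\,\s(\omega-\overline\beta)$. By (\ref{PM}) and (\ref{prod}),
\[
\cc(\omega-\overline\beta)-\cc(\omega-\beta_1)=\gamma\,(1-x)\,\s(\omega-\overline\beta)\tg(\omega+\pi/2).
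\]
The new solution is therefore $(xh_1+\gamma(1-x),h_2)$. Since $x(\omega_0)=1$, we get $Y(-\xi,\xi')=Y(\xi,\xi')$.

Second, changing $\xi'$ into $-\xi'$ leaves $h_1$ unchanged, for the same reason. Thus $Y(\xi,-\xi')=Y(\xi,\xi')$.

Third, let $J$ be the analytic continuation of the coupling (\ref{param}) to $\delta=\beta_2-\beta_1=\pi+\theta-\xi-\xi'$. By (\ref{rh}),
\[
\tanh J\,\big[\cc(\omega-\beta_1)+\cc(\omega-\beta_2)\big]=\s(\omega-\beta_1)\s(\omega-\beta_2)\big[\cc(\omega-\beta_2+\pi)+\cc(\omega-\beta_1-\pi)\big].
\]
Dividing (\ref{bvp}) by $\s(\omega-\beta_1)\s(\omega-\beta_2)$ gives the problem with parameters $(\beta_2-\pi,\beta_1+\pi)$. Hence $Y(\theta-\xi',\theta-\xi)=\tanh J\cdot Y(\xi,\xi')$.

\step{Conclusion.}
Write $q=e^{-\varepsilon}$ and set
\[
\mathfrak m(\xi,\xi')=\exp\Big(-\sum_{n\ \mathrm{odd}}\frac{2\cosh(n\varepsilon\xi/2\pi)\cosh(n\varepsilon\xi'/2\pi)}{n\cosh(n\varepsilon/2)\sinh(n\varepsilon\theta/2\pi)}\Big).
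\]
This function is even and $4\varpi$-periodic in each variable. By (\ref{param}), it satisfies $\mathfrak m(\xi,\xi')=\tanh J\cdot\mathfrak m(\theta-\xi',\theta-\xi)$.

The product $Y\mathfrak m$ is therefore holomorphic near the set $\{\Re\xi\geq0,\ \Re\xi'\geq0,\ \Re(\xi+\xi')\leq\theta\}$ and invariant under the reflections in its three walls. This set is a fundamental domain of the group that they generate. So $Y\mathfrak m$ extends to a bounded entire function on $\mathbb C^2$, which is constant.

At $\xi=\xi'=\varpi$ we have $\mathfrak m=1$. There, (\ref{bvp}) is solved by the constants $h_1=h_2=-k'/\sqrt k$, because $\operatorname{cn}(u\pm\mathbf K)=\mp k'\operatorname{sd}u$ and $\operatorname{sn}(u\pm\mathbf K)=\pm\operatorname{cd}u$. Thus $Y=-k'/(\sqrt k\,\mathfrak m)$, and (\ref{Ym}) gives $m=\mathfrak m$. Finally, $\lambda_n(a)=2\cosh^2(n\varepsilon\xi/2\pi)/\cosh(n\varepsilon/2)$ for odd $n$, so that $\log\mathfrak m=\mu(r;a,a')$. This proves Proposition~\ref{mag}.\hfill$\square$

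\section{Asymptotic of the partition function}\label{sec4}

\noindent\textit{\textbf{Sketch of the proof of Theorem~\ref{main}.}}
We cut a polygon along a lattice line. The change in $C$ is the sum of two terms, one for each end of the cut. Combined with corner magnetizations, such a term is the limit of a ratio of determinants built from the matrices (\ref{A}). We compare it with the same ratio for the Toeplitz matrix $T$, which Szeg\H o's theorem evaluates. The comparison only involves the subspaces of Proposition~\ref{ident}, so it is given by Lemma~\ref{gauss}. It follows that the difference between the two sides of (\ref{C}) is additive under cuts, and this forces it to vanish.

\step{Beginning of the proof of Theorem~\ref{main}.}
Take a wedge above the row and a wedge below it, with matrices $A$ and $A'$. Either of them may be empty. Restore the edges of the row, fix its spins to $+$ from $v_N$ on, and leave $v_0,\dots,v_{N-1}$ free. A configuration of the row is given by the set $S\subset\{1,\dots,N\}$ of the edges $v_{i-1}v_i$ across which the spin changes. Let $Z_S,Z'_S$ be the partition functions of the two wedges, normalized by $Z_\emptyset=Z'_\emptyset=1$. Let $\Sigma_0$ and $\Sigma_1$ be the sums of $z^{|S|}Z_SZ'_S$ over the sets $S$ of even and of odd size. We claim that, for the $N\times N$ truncations,
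\begin{equation}\label{det}
D_N(A,A'):=\det(1-A_NA'_N)=\Sigma_0^2-\Sigma_1^2=(\Sigma_0+\Sigma_1)^2\,\langle\sigma_{v_0}\rangle.
\end{equation}

By duality, the $Z_S$ are boundary spin correlations of a planar Ising model, and such correlations are Pfaffians of the two-point functions \cite{GBK}. So $Z_S$ is the Pfaffian of $(Z_{ij})_{i<j}$ restricted to $S$ or to $S\cup\{0\}$, whichever has even size. Write $A=-B+\nu\nu^{T}$, where $B$ is antisymmetric and $\nu_i=\sqrt zZ_{0i}$, and likewise for $A'$. Set
\[
\mathsf M=\begin{pmatrix}B&1\\-1&-B'\end{pmatrix},\qquad \eta=\binom{\nu}{0},\qquad\eta'=\binom0{\nu'},\qquad \zeta=\eta^T\mathsf M^{-1}\eta'.
\]
The minor expansion of the Pfaffian gives $\Sigma_0=\pm\Pf\mathsf M$. After adding the index $0$, it gives $\Sigma_1=\pm\zeta\Sigma_0$. On the other hand, $D_N=\det(\mathsf M-\eta\eta^T+\eta'\eta'^T)=(1-\zeta^2)\det\mathsf M$. This proves (\ref{det}). The formula also holds with $T$ in place of $A$ or $A'$, when the line is fixed to $+$ outside $v_1,\dots,v_{N-1}$; then $\Sigma_1=0$.

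Now cut $L\Omega$ into $L\Omega_1$ and $L\Omega_2$ along a chord of parameter $a$. Only the clusters which touch the chord contribute to $\log[\Xi(L\Omega)/(\Xi(L\Omega_1)\Xi(L\Omega_2))]$. They give $-2g$ per edge of the chord, plus one term for each end. Thus
\begin{equation}\label{cut}
C(\Omega)-C(\Omega_1)-C(\Omega_2)=\gamma_{\mathrm{left}}+\gamma_{\mathrm{right}}.
\end{equation}
We define the end terms in a way that is invariant under the point reflection of the lattice, which exchanges left and right ends. Then each of them depends only on the two corners $\mathsf c_1,\mathsf c_2$ that meet at this end. Their union $\mathsf c$ is an obtuse or a flat corner.

The same expansion applies to the truncated row above, whose right end gives a term $\gamma_*$ that does not depend on the wedges. Set
\[
\Gamma_N(A,A')=\frac{D_N(A,A')}{D_N(A,E)\,D_N(E,A')}.
\]
Let $\gamma$ be the end term for $\mathsf c_1,\mathsf c_2$. By (\ref{det}) and Proposition~\ref{mag},
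\begin{align}
\log\Gamma_N(A,A')&=-4gN+2\gamma+2\gamma_*+\mu(\mathsf c)-\mu(\mathsf c_1)-\mu(\mathsf c_2)+o(1),\label{G1}\\
\log\Gamma_N(T,T)&=-4gN+4\gamma_*+o(1).\label{G2}
\end{align}

\step{Contribution of a straight cut.}
We use the strong Szeg\H o theorem \cite{BS}: if $\phi=\sum\widehat\phi_jx^j$ is analytic near a circle, then the $N\times N$ Toeplitz matrix of symbol $e^\phi$ has logarithmic determinant $N\widehat\phi_0+\mathscr E(\phi)+o(1)$, where $\mathscr E(\phi)=\sum_{j\geq1}j\widehat\phi_j\widehat\phi_{-j}$. It applies directly to $D_N(T,T)=\det(1+T_N)\det(1-T_N)$, with $\phi^\pm=\log(1\pm T(x))$.

For $D_N(T,E)=D_N(E,T)$, let $\phi=\log(1-T(x)e(x))$. This function is analytic for $1/2\leq|x|\leq1$, since $T(1)=0$. Let $\phi_-$ be its part in negative powers of $x$. On the circle $|x|=1/2$, the symbol $\mathfrak f=(1-x)e^\phi$ factors as $\mathfrak f_+\mathfrak f_-$, with $\mathfrak f_-=e^{\phi_-}$.

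Multiply $1-T_NE_N$ on the right by the Toeplitz matrix of $1-x$, whose determinant is $1$. We obtain the Toeplitz matrix of $\mathfrak f$, with the truncation of $zT(x)x^N$ added to its last column. The Szeg\H o constant of $\mathfrak f$ is $\mathscr E(\phi)-\phi_-(1)$. The change in the last column multiplies the determinant by a factor which tends to
\[
1+[x^{-1}]\frac{zT(x)}{\mathfrak f_+(x)}=1-[x^{-1}]\frac{\mathfrak f_-(x)}{1+x}=\mathfrak f_-(-1),
\]
because $zT=(1-x-\mathfrak f)/(1+x)$. Comparing with (\ref{G2}), we get
\begin{equation}\label{sz}
\begin{aligned}
-4g&=\widehat\phi^+_0+\widehat\phi^-_0-2\widehat\phi_0,\\
4\gamma_*&=\mathscr E(\phi^+)+\mathscr E(\phi^-)-2\mathscr E(\phi)-2\big[\phi_-(-1)-\phi_-(1)\big].
\end{aligned}
\end{equation}

We evaluate these terms on the line $\Re\omega=\pi/2$, which $x$ maps onto the unit circle. Write $p=q^n$. A function $\chi=\sum_{n\in\mathbb Z}\chi_nw^n$ on this line decomposes as
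\[
\mathrm{const}+\sum_nc_n(w^n+w^{-n})+\sum_nc'_n\big((w/q)^n+(q/w)^n\big),\quad
c_n=\frac{\chi_{-n}-p^2\chi_n}{1-p^2},\quad c'_n=\frac{p(\chi_n-\chi_{-n})}{1-p^2}.
\]
The first sum is even about $0$, so it is holomorphic in $|x|\leq1$. The second is even about $\pi$, so it is holomorphic in $|x|\geq1$, including $\infty$. Hence
\[
\mathscr E(\chi)=\sum_nn\,c_nc'_n\,(p^{-1}-p),\qquad
\chi_-(-1)-\chi_-(1)=2\sum_{n\ \mathrm{odd}}c'_n(p^{1/2}+p^{-1/2}).
\]
If moreover $\chi$ vanishes at $x=-1$, then $\widehat\chi_0=\sum_n(c_n+c'_n)(a^{n/2}+a^{-n/2}-p^{1/2}-p^{-1/2})$.

By Proposition~\ref{ident}(ii) and (\ref{prod}),
\[
e^{\phi^\pm}\doteq\frac{\vartheta(\mp w)\vartheta(\pm qw)}{\vartheta(q^{1/2}w)\vartheta(-q^{1/2}w)},\qquad
e^{\phi}\doteq\frac{\rho(-\omega)}{M}\doteq\frac{\vartheta(\sqrt a\,w)\vartheta(q\sqrt a/w)}{\vartheta(-q^{1/2}w)^2}.
\]
With $\lambda=\lambda(a)$, formula (\ref{theta}) gives the following values. The last column is the $n$th term of $\mathscr E$, divided by $p/(n(1-p^2))$.
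\[
\begin{array}{l|c|c|c}
\chi&n\chi_n&\chi_{-n}/\chi_n&\mathscr E\\ \hline
\phi&-(\lambda_n-\lambda_n^*)/(1-p)&p&(\lambda_n-\lambda_n^*)^2\\
\phi^\pm,\ n\text{ even}&-(1-\lambda_n^*)/(1-p)&p&(1-\lambda_n^*)^2\\
\phi^\pm,\ n\text{ odd}&\pm1/(1+p)&-p&-1
\end{array}
\]
The first line of (\ref{sz}) now gives (\ref{g}). We also find $\phi_-(-1)-\phi_-(1)=\mu(q;a,a)$.

By (\ref{Lam}), the $n$th term of $2\Lambda(q;\lambda^*,\lambda)-\Lambda(q^2;\lambda^*,\lambda^*)-\Lambda(q;\lambda,\lambda)$, divided by $p/(n(1-p^2))$, is $(\lambda_n-\lambda^*_n)^2+\lambda_n^*(2-\lambda_n^*)$. Adding the entry of the last column for $\phi^\pm$ and subtracting the one for $\phi$ leaves $(-1)^n$. Therefore
\begin{equation}\label{kappa}
2\gamma_*+2\Lambda(q;\lambda^*,\lambda)-\Lambda(q^2;\lambda^*,\lambda^*)=2F(q;a,a)-\kappa,
\end{equation}
where
\[
\kappa=\sum_n\frac{(-1)^{n-1}q^n}{n(1-q^{2n})}=\sum_{j\geq0}\log(1+q^{2j+1}).
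\]

\step{Contribution of an end.}
Since $A-T$ is of trace class and all the norms are small, the limit
\begin{equation}\label{cr}
\lim_{N\to\infty}\frac{D_N(A,A')\,D_N(T,E_t)}{D_N(T,A')\,D_N(A,E_t)}
\end{equation}
exists as a Fredholm determinant. Working in the Hardy space of the disc $|x|<1/2$, we see that it is holomorphic for $|t|\leq3/2$. The same is true with $T$ in place of $A'$.

For small $t$ we may work in $\mathscr H$, where (\ref{cr}) has an intrinsic meaning. Project $\mathscr L_A$ onto $\mathscr L_T$ along $\mathscr L'_{A'}$, then project back along $\mathscr L'_{E_t}$. Suppose that, in some splitting of $\mathscr H$, these four spaces are the graphs of $K$, $K_*$, $K'$ and $K''$. Then the composite map is conjugate to
\[
(1-K''K)^{-1}(1-K''K_*)(1-K'K_*)^{-1}(1-K'K).
\]
In the splitting given by $P$ and $M$, its determinant is (\ref{cr}). In the splitting $\mathscr H_+\oplus\mathscr H_-$, it is a ratio of four determinants, which are given by Proposition~\ref{ident} and Lemma~\ref{gauss}. Both expressions are holomorphic in $t$, so they also agree at $t=1$.

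To write the result, let $\Lambda(A,A')$ be the series (\ref{Lam}) formed with the data of Proposition~\ref{ident}, where $E$ has $R=1$ and coefficients $\lambda(a)$. At $t=1$, the logarithm of (\ref{cr}) is
\[
\Lambda(A,A')+\Lambda(T,E)-\Lambda(T,A')-\Lambda(A,E).
\]
We add to this the same formula with $(A,A')$ replaced by $(A',T)$, and use that $D_N$ and $\Lambda$ are symmetric. We obtain
\[
\lim_{N\to\infty}\log\frac{\Gamma_N(A,A')}{\Gamma_N(T,T)}=\Lambda(A,A')-\Lambda(A,E)-\Lambda(E,A')+2\Lambda(T,E)-\Lambda(T,T).
\]
Angles add when the parameters $R$ are multiplied. So the first three terms are the series $\Lambda$ of the corners $\mathsf c$, $\mathsf c_1$ and $\mathsf c_2$. The last two are $2\Lambda(q;\lambda^*,\lambda)-\Lambda(q^2;\lambda^*,\lambda^*)$. With (\ref{F}), (\ref{G1}), (\ref{G2}) and (\ref{kappa}), this yields
\begin{equation}\label{gamma}
\gamma=F(\mathsf c)-F(\mathsf c_1)-F(\mathsf c_2)+F(q;a,a)-\kappa/2.
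\end{equation}

\step{Conclusion.}
Let $G(\Omega)$ be the difference between $C(\Omega)$ and the right-hand side of (\ref{C}). A cut creates two sides of parameter $a$. At each of its ends, it either splits an obtuse corner or splits a side in two. In the latter case, $F(\mathsf c)$ is precisely the term attached to this side in (\ref{C}). Therefore (\ref{cut}) and (\ref{gamma}) give
\[
G(\Omega)=G(\Omega_1)+G(\Omega_2).
\]
Moreover, $G$ is invariant under translations, dilations and the point reflection. Three cuts divide a triangle of side $2$ into four faces, so that the common value $G_0$ of $G$ on faces satisfies $G_0=4G_0$ and vanishes. Every convex lattice polygon is reduced to faces by successive cuts. Hence $G=0$, and Theorem~\ref{main} is proved.\hfill$\square$

\end{document}
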